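\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\epsilon}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[The isoperimetric inequality in Robertson-Walker spaces]{A short proof of the isoperimetric inequality in generalized Robertson-Walker spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
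We reprove the isoperimetric inequality of Lambert and Scheuer for spacelike hypersurfaces, including its equality statements. Their curvature flow is replaced by a classical rearrangement and a variational problem on an interval.
\end{abstract}

\maketitle

\section{Introduction}

In the simply connected space forms, geodesic balls have the least boundary area for their volume \cite{Schmidt}. In other words,
\[\abs{\del\Omega}\geq\varphi(\abs{\Omega}),\]
where $\varphi$ is determined by equality on balls. Guan, Li and Wang \cite{GLW} obtained inequalities of this form in Riemannian warped products. In Lorentzian signature the inequality is reversed. Bahn and Ehrlich \cite{BE} proved such an upper bound on area in Minkowski space, and further results can be found in \cite{ACKW,CM}. Lange and Peteranderl \cite{LP} recently gave direct proofs of the Bahn-Ehrlich inequality and announced an extension of their approach to warped products.

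This note gives a short proof of the following theorem of Lambert and Scheuer. A \emph{generalized Robertson-Walker space} is a spacetime
\[N=(a,b)\times\cS_0,\qquad \bar g=-dr^2+\vt^2(r)\hat g,\]
where $(\cS_0,\hat g)$ is a closed connected Riemannian $n$-manifold and $0<\vt\in C^\infty([a,b))$. The \emph{null convergence condition} asks that $\overline{\Rc}\geq0$ on lightlike vectors. It holds \emph{strictly} if $\overline{\Rc}>0$ on the nonzero ones.

\begin{thm}[{\cite[Thm.~1.1]{LS}}]\label{main}
Suppose that $n\geq2$ and that the null convergence condition holds in $N$. Define $\varphi\colon[0,\vol(N))\to\bbR_+$ by requiring equality below on the slices $\{r=\mathrm{const}\}$. Then every closed, connected, achronal and spacelike hypersurface $\Si\subset N$ satisfies
\[\abs{\Si}\leq\varphi(\vol(\hat\Si)).\]
Moreover:
\begin{enumerate}[(i)]
\item Equality implies that $\Si$ is totally umbilic.
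\item Under the strict null convergence condition, equality holds if and only if $\Si$ is a slice.
\end{enumerate}
\end{thm}

Here $\hat\Si$ is the region between $\{a\}\times\cS_0$ and $\Si$, and achronal means that no two points of $\Si$ are joined by a timelike curve.

The proof in \cite{LS}, the only one we know of, deforms $\Si$ by a locally constrained mean curvature flow. It needs evolution equations, a gradient estimate, parabolic regularity theory and a convergence argument. We need none of these and solve no partial differential equation. If the Ricci curvature of $\cS_0$ is not positive, the theorem is Jensen's inequality. Otherwise we rearrange the height function of $\Si$ to a function on $[0,\pi]$. Among such functions an area maximizer exists by compactness, and one integration by parts determines it.

The one substantial result we quote is the L\'evy-Gromov inequality, without its equality case. It concerns the Riemannian fibre alone, and for a round fibre, as in de Sitter space, it is the isoperimetric inequality of the sphere. The two Lorentzian issues are to keep a maximizer from becoming lightlike and to exploit the condition on $\vt$. Both are settled from scratch in Section~\ref{Radial}.

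The ingredients have precedents. Rearrangement by means of the L\'evy-Gromov inequality is due to B\'erard and Meyer \cite{BM}; for symmetrization in Riemannian warped products see \cite{MHH}. Lemma~\ref{EL} follows the strategy of Brezis and Mawhin \cite{BrM} for the relativistic pendulum. Lemma~\ref{Rigid} is a radial version of the uniqueness theorems for constant mean curvature hypersurfaces \cite{ARS,Montiel}, and it takes the place of the integral formula behind the area monotonicity in \cite{LS}. Lemma~\ref{Jensen} is in the spirit of \cite{LP}.

\section{Conventions and conformal time}

\subsection*{The null convergence condition}
Put $t=\int_a^r\vt^{-1}$ and $\om(t)=1/\vt(r)$, so that
\[\bar g=\om(t)^{-2}g_0,\qquad g_0=-dt^2+\hat g.\]
Dots denote derivatives in $t$, and $\n$ is the connection of $\hat g$. By the formula for a conformal change \cite[Thm.~1.159]{Besse}, $\overline{\Rc}$ differs from $\widehat{\Rc}+(n-1)\om^{-1}\ddot\om\,dt^2$ by a multiple of $g_0$. Let $(n-1)k$ be the minimum of $\widehat{\Rc}(e,e)$ over all unit vectors $e$ of $\cS_0$. Evaluating on the lightlike vectors $\del_t+e$, we see that the null convergence condition is equivalent to
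\begin{equation}\label{NCC}
\ddot\om+k\om\geq0,
\end{equation}
and the strict condition to the strict inequality.

\subsection*{Area and volume}
The projection $\Si\to\cS_0$ is a local diffeomorphism because $\Si$ is spacelike, and it is injective because $\Si$ is achronal. Its image is open and closed. Hence $\Si=\{t=f\}$ for some $f\in C^\infty(\cS_0)$ with $\abs{\n f}<1$. Let $\mu$ be the volume measure of $\hat g$, normalized to have mass one. Define $A(f)$ and $T=T(f)$ by
\begin{equation}\label{AT}
A(f)=\int\om(f)^{-n}\sqrt{1-\abs{\n f}^2}\,d\mu,\qquad \int\Big(\int_T^{f}\om^{-n-1}\,dt\Big)d\mu=0.
\end{equation}
Then $\abs{\Si}=\abs{\cS_0}A(f)$, the number $T$ lies in the range of $f$, and $\{t=T\}$ is the slice which encloses the same volume as $\Si$. So the inequality to be proved is
\begin{equation}\label{Goal}
A(f)\leq\om(T(f))^{-n}.
\end{equation}

\begin{lemma}\label{Jensen}
If $k\leq0$, then \eqref{Goal} holds, with equality only for constant $f$.
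\end{lemma}

\begin{proof}
By \eqref{NCC}, $\dot\om$ is nondecreasing. Therefore
\[\om(f)^{-n}-\om(T)^{-n}=-n\int_T^f\dot\om\,\om^{-n-1}\,dt\leq-n\dot\om(T)\int_T^f\om^{-n-1}\,dt.\]
Integration gives $\int\om(f)^{-n}d\mu\leq\om(T)^{-n}$, and the left hand side exceeds $A(f)$ unless $\n f=0$.
\end{proof}

If $k>0$, we replace $(\hat g,\vt)$ by $(k\hat g,\vt/\sqrt k)$, which does not change $\bar g$. Thus from now on $k=1$. We will repeatedly use the Cauchy-Schwarz inequality in the form
\begin{equation}\label{CS}
\sqrt{1-p^2}\leq\sqrt{1+\xi^2}-\xi p,\qquad \abs{p}\leq1,\quad\xi\in\bbR,
\end{equation}
where equality holds if and only if $p=\xi/\sqrt{1+\xi^2}$.

\section{Symmetrization}

Let $w(\theta)=c_n\sin^{n-1}\theta$, normalized by $\int_0^\pi w=1$. For a $1$-Lipschitz function $h$ on $[0,\pi]$ we define $A(h)$ and $T(h)$ by \eqref{AT}, with $w\,d\theta$ in place of $d\mu$ and $h'$ in place of $\n f$.

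The L\'evy-Gromov inequality \cite[App.~C]{Gromov} states the following for a closed connected $\cS_0$ with $\widehat{\Rc}\geq(n-1)\hat g$. If $\Omega\subset\cS_0$ is open with smooth boundary and $\mu(\Omega)=\int_0^\theta w$, then
\begin{equation}\label{LG}
\abs{\del\Omega}\geq w(\theta)\abs{\cS_0}.
\end{equation}

\begin{lemma}\label{Sym}
Let $h\colon[0,\pi]\to[\min f,\max f]$ be the nondecreasing rearrangement of $f$, whose distribution under $w\,d\theta$ is that of $f$ under $\mu$. Then $h$ is $1$-Lipschitz and
\[T(f)=T(h),\qquad A(f)\leq A(h).\]
If $A(f)=A(h)$ and $h$ is strictly increasing, then $\abs{\n f}=h'(h^{-1}(f))$ almost everywhere.
\end{lemma}

\begin{proof}
The number $T$ depends only on the distribution. The function $h$ is continuous, since $f$ takes values in each open subinterval of its range with positive measure. With $\sigma(t)=\min h^{-1}(t)$ we have $\mu(f<t)=\int_0^{\sigma(t)}w$. The coarea formula, Sard's theorem and \eqref{LG} give, for Borel functions $\chi\geq0$,
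\begin{equation}\label{Coarea}
\int\chi(f)\abs{\n f}\,d\mu\geq\int_{\min f}^{\max f}\chi(t)\,w(\sigma(t))\,dt=\int_0^\pi\chi(h)\,w\,dh.
\end{equation}
Let $L=\max\abs{\n f}<1$. Taking for $\chi$ the indicator function of $(h(\alpha),h(\beta))$, we get $\int_\alpha^\beta w\,dh\leq L\int_\alpha^\beta w\,d\theta$ for all $\alpha<\beta$. Hence $h$ is $L$-Lipschitz.

The function $h$ is injective outside the intervals on which it is constant, and on these $h'=0$. So there is a bounded Borel function $\xi\geq0$ with $\xi(h)=h'/\sqrt{1-h'^2}$ almost everywhere. By \eqref{CS}, and by \eqref{Coarea} with $\chi=\om^{-n}\xi$,
\begin{align*}
A(f)&\leq\int\om(f)^{-n}\Big(\sqrt{1+\xi(f)^2}-\xi(f)\abs{\n f}\Big)d\mu\\
&\leq\int_0^\pi\om(h)^{-n}\Big(\sqrt{1+\xi(h)^2}-\xi(h)h'\Big)w\,d\theta=A(h).
\end{align*}
The last claim is the equality case of \eqref{CS}.
\end{proof}

\section{Radial maximizers}\label{Radial}

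In this section $\om$ is any positive smooth function on $\bbR$ with $\ddot\om+\om\geq0$. We call a $1$-Lipschitz function $h\colon[0,\pi]\to\bbR$ a \emph{maximizer} if it maximizes $A$ among all $1$-Lipschitz functions with the same value of $T$. When no argument is shown, $\om$, $\dot\om$ and $\ddot\om$ are evaluated at $h$.

\begin{lemma}\label{EL}
A maximizer $h$ is smooth on $(0,\pi)$ with $\abs{h'}<1$. The functions $X=h'/\sqrt{1-h'^2}$ and $E=\sqrt{1+X^2}$ satisfy $\abs{X}\leq C\sin\theta$ and
\begin{equation}\label{CMC}
\om\,\big(X'+(n-1)X\cot\theta\big)-n\dot\om E=\lambda
\end{equation}
with constants $C$ and $\lambda$.
\end{lemma}

\begin{proof}
We first construct $X$ and then relate it to $h'$. Put $v=\sqrt{1-h'^2}$ and define $X$ by
\begin{equation}\label{Flux}
(\om^{-n}wX)(\theta)=\int_0^\theta\om^{-n-1}(\lambda+n\dot\om v)\,w,
\end{equation}
where $\lambda$ is chosen so that the integral vanishes for $\theta=\pi$. Integrating from the nearer endpoint shows $\abs{X}\leq C\sin\theta$. With $E=\sqrt{1+X^2}$, let $\eta$ be the Lipschitz function determined by
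\[\eta'=\frac XE-h',\qquad\int_0^\pi\om^{-n-1}\eta\,w=0.\]
By the second condition and the implicit function theorem, there are constants $c_\e=O(\e^2)$ such that $h_\e=h+\e\eta+c_\e$ satisfies $T(h_\e)=T(h)$. For small $\e\geq0$ this function is $1$-Lipschitz, as $h_\e'=(1-\e)h'+\e X/E$. Maximality and the concavity of $\sqrt{1-p^2}$ give
\[A(h)\geq A(h_\e)\geq\int_0^\pi\om(h_\e)^{-n}\Big((1-\e)v+\frac\e E\Big)w,\]
with equality at $\e=0$. We differentiate there, use \eqref{Flux} and integrate by parts:
\begin{align*}
0&\geq\int_0^\pi\om^{-n}\Big(\frac1E-v\Big)w-\int_0^\pi\om^{-n-1}(\lambda+n\dot\om v)\,\eta\,w\\
&=\int_0^\pi\om^{-n}\Big(\frac1E-v+X\eta'\Big)w=\int_0^\pi\om^{-n}\big(E-Xh'-v\big)w.
\end{align*}
By \eqref{CS} the last integrand is nonnegative. So it vanishes, which means that $h'=X/E$ and $v=1/E$ almost everywhere. Together with \eqref{Flux} this shows inductively that $h$ and $X$ are smooth on $(0,\pi)$. Differentiating \eqref{Flux} and using $v+Xh'=E$ yields \eqref{CMC}.
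\end{proof}

\begin{lemma}\label{Rigid}
For a maximizer $h$ there holds $X=q\sin\theta$ with a constant $q$. If $h$ is not constant, then $\ddot\om+\om=0$ on the range of $h$.
\end{lemma}

\begin{proof}
Define the bounded function $q=X/\sin\theta$. Then \eqref{CMC} reads
\[\om\,(q'\sin\theta+nq\cos\theta)-n\dot\om E=\lambda,\]
so $q'\sin\theta$ is bounded as well. We differentiate, using $Eh'=X$ and $E'=h'X'$:
\[\om\,\big(q''\sin\theta+(n+1)q'\cos\theta\big)-(n-1)\dot\om h'q'\sin\theta=n(\ddot\om+\om)\,q\sin\theta.\]
Equivalently,
\[\big(\om^{1-n}q'\sin^{n+1}\theta\big)'=n\om^{-n}(\ddot\om+\om)\,q\sin^{n+1}\theta.\]
Multiply by $q$ and integrate by parts. The boundary terms vanish, hence
\[\int_0^\pi\om^{-n}\Big(\om\,q'^2+n(\ddot\om+\om)\,q^2\Big)\sin^{n+1}\theta\,d\theta=0.\]
Both terms are nonnegative, so both are zero.
\end{proof}

\begin{cor}\label{1D}
Every $1$-Lipschitz $h\colon[0,\pi]\to\bbR$ satisfies $A(h)\leq\om(T(h))^{-n}$.
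\end{cor}

\begin{proof}
Replacing $\om$ by $\om+\delta$ and letting $\delta\downarrow0$, we may assume $\ddot\om+\om>0$. The $1$-Lipschitz functions with a given value of $T$ all attain this value, so they form a compact subset of $C^0([0,\pi])$. On this set $A$ is upper semicontinuous, because uniform convergence implies weak convergence of the derivatives and the integrand is concave in $h'$. Hence there is a maximizer. By Lemma~\ref{Rigid} it is the constant $T$, for which $A=\om(T)^{-n}$.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Slices are totally umbilic and give equality. In view of Lemma~\ref{Jensen} we may thus assume that $k=1$ and that $f$ is not constant.

Only the values of $\om$ on $J=[\min f,\max f]$ matter, so we may also assume that $\om$ is as in Section~\ref{Radial}. Indeed, take a positive smooth function on $\bbR$ which equals $\om$ near $J$ and equals $1$ outside a compact set. It satisfies \eqref{NCC} except on a compact set disjoint from $J$. Now add a large multiple of a smooth convex function which is zero on $J$ and positive elsewhere.

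Let $h$ be the rearrangement of $f$. Lemma~\ref{Sym} and Corollary~\ref{1D} give
\[A(f)\leq A(h)\leq\om(T(h))^{-n}=\om(T(f))^{-n},\]
which is \eqref{Goal}.

Suppose that equality holds. Then $h$ is a nonconstant maximizer by Corollary~\ref{1D}. By Lemma~\ref{Rigid} we have $\ddot\om+\om=0$ on $J$, which is impossible under the strict null convergence condition. This proves (ii).

For (i), Lemma~\ref{Rigid} also gives $X=q\sin\theta$, where $q>0$ as $h$ is nondecreasing. So $s=h^{-1}\circ f$ is smooth on the open set $U=\{0<s<\pi\}$, which has full measure. By Lemma~\ref{Sym}, $\abs{\n s}=1$ on $U$. Since $\cS_0$ is compact, $s$ runs through all of $(0,\pi)$ along each integral curve of $\n s$. Along such a curve, Bochner's formula for $s$ shows that $m=\Delta s/(n-1)$ satisfies
\[\frac{dm}{ds}=-\frac{\abs{\n^2s}^2+\widehat{\Rc}(\n s,\n s)}{n-1}\leq-m^2-1,\]
with equality only if $\n^2s=m(\hat g-ds^2)$. Thus $\arccot m-s$ is nondecreasing. As $\arccot m\in(0,\pi)$, its limit at $s=0$ is nonnegative and its limit at $s=\pi$ is nonpositive. Hence $m=\cot s$ and $\n^2s=(\cot s)(\hat g-ds^2)$. It follows that on $U$
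\[Z:=\frac{\n f}{\sqrt{1-\abs{\n f}^2}}=(q\sin s)\n s\qquad\text{satisfies}\qquad\n Z=(q\cos s)\,\mathrm{id}.\]
The unit normal of $\Si$ in the product metric $g_0$ is $\sqrt{1+\abs{Z}^2}\,\del_t+Z$, so the projection to $\cS_0$ identifies its shape operator with $\n Z$. Since $U$ is dense, $\Si$ is totally umbilic for $g_0$, and therefore also for the conformal metric $\bar g$.
\end{proof}

\end{document}
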